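\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\newcommand*{\tree}{\mathcal{T}_{d,k}}
\newcommand*{\treed}{\mathcal{T}_d}
\newcommand*{\autd}{\mathrm{Aut}(\mathcal{T}_{d})}
\newcommand*{\Daaut}{\mathrm{AAut}_{D}(\mathcal{T}_{d,k})}
\newcommand*{\Haaut}{\mathrm{AAut}_{H}(\mathcal{T}_{d,k})}
\newcommand*{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Compact presentability of almost automorphism groups]{A short proof of compact presentability for tree almost automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le Boudec's theorem that Neretin's group, and more generally each group $\Daaut$, is compactly presented. The argument is algebraic. It applies without change to the almost automorphism group of any closed regular branch group, with no contraction or finite generation hypothesis.

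We also shorten the proof that the Dehn function of $\Daaut$ is bounded by that of the Higman--Thompson group $V_{d,k}$. The only substantial result we quote is Higman's theorem that $V_{d,k}$ is finitely presented.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Almost automorphism groups}

Let $\tree$ be the rooted tree in which the root has $k\geq 1$ children and every other vertex has $d\geq 2$ children, and put $\treed=\mathcal{T}_{d,d}$. A self-similar group $H\leq\autd$ determines a group $\Haaut$ of homeomorphisms of the boundary of $\tree$, namely those which are given piecewise by elements of $H$. The trivial group gives the Higman--Thompson group $V_{d,k}$ \cite{Hig}. The infinitely iterated wreath product $W(D)$ of a permutation group $D\leq\Sym(d)$ gives the totally disconnected locally compact (t.d.l.c.) group $\Daaut$ of \cite{CDM}. For $D=\Sym(d)$ and $k=2$ this is Neretin's group $\mathcal{N}_d$ \cite{Ner}.

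\subsection*{Compact presentability}

A group is \emph{boundedly presented} over a generating set $S$ if it has a presentation on $S$ whose relators have bounded length. A locally compact group is \emph{compactly presented} if it is boundedly presented over a compact set \cite[Chapter 8]{CH}. Our purpose is to give a simple proof of the following result.

\begin{thm}[Le Boudec {\cite[Theorem 1.1]{LB}}] \label{thm-main}
The group $\Daaut$ is compactly presented for all $k\geq 1$, $d\geq 2$ and $D\leq\Sym(d)$.
\end{thm}

The original proof writes the group as the product of a compact open subgroup and the dense subgroup $V_{d,k}$. It exchanges the two factors by means of saturated generating sets, determines their intersection, and rewrites the elements of this intersection by an induction on tree diagrams. Sauer and Thumann \cite{ST} later proved the stronger property $F_\infty$, using Morse theory on a poset and equivariant cell trading. See also \cite[Theorem 4.18]{GLU} for a treatment by cube complexes.

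We deduce Theorem \ref{thm-main} from a statement in which no topology appears.

\begin{thm} \label{thm-bounded}
Let $H\leq\autd$ be any self-similar group. Then $\Haaut$ is boundedly presented over the union of a finite set and a copy of $H$ acting below a single vertex.
\end{thm}

When $H$ is compact so is this generating set, and Theorem \ref{thm-main} follows. The proof takes about a page, and uses no density, commensuration, tree diagrams or cell complexes. We write down three families of relations, and observe that they let us push any relation into a single wreath product $H\wr\Sym(N)$, which visibly acts faithfully.

The idea behind these relations comes from the theory of discrete groups. Scott \cite{Sco} showed that finite presentability passes from $H$ to its group of almost automorphisms, and Nekrashevych \cite[Theorem 5.9]{Nek} obtained finite presentability for contracting $H$. Our commutation and splitting relations, and the use of the finitely generated fixator of a cone, are taken from Nekrashevych's proof. What we add is the remark that, once all of $H$ is admitted among the generators, the relations have bounded length with no assumption on $H$, together with a short verification that they suffice.

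\subsection*{Dehn function}

Consider a presentation with a compact generating set and relators of bounded length. The area of a relation is the least number of conjugates of relators and their inverses of which it is the product. The Dehn function $\delta(n)$ is the supremum of the areas of the relations of length at most $n$. Write $f\preccurlyeq g$ if $f(n)\leq cg(cn)+cn+c$ for some constant $c$. Up to the associated equivalence, $\delta$ depends only on the group.

\begin{thm}[Le Boudec {\cite[Theorem 1.2]{LB}}] \label{thm-dehn}
For all $k\geq 1$, $d\geq 2$ and $D\leq\Sym(d)$, we have $\delta_{\Daaut}\preccurlyeq\delta_{V_{d,k}}$.
\end{thm}

Here we keep the plan of \cite{LB}, which is to convert a relation into a relation of $V_{d,k}$, but simplify each step. Compactness replaces saturated sets, and a single identity drives the rewriting of the intersection. One pass through the word replaces a divide-and-conquer algorithm. The conversion then has linear cost instead of $n\log n$, so the gap theorem for subquadratic Dehn functions is no longer needed. Combined with Lorrain's recent bound for Thompson's group $V$ \cite{Lor}, Theorem \ref{thm-dehn} gives $\delta_{\mathcal{N}_2}\preccurlyeq n^6$.

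\subsection*{Closed regular branch groups}

Theorem \ref{thm-bounded} also has the following consequence.

\begin{thm} \label{thm-branch}
If $H\leq\autd$ is the closure of a regular branch group, then $\Haaut$ is a compactly presented t.d.l.c.\ group for every $k\geq 1$.
\end{thm}

This covers the group built from the closure of the Grigorchuk group in \cite{BEW}. The statement is \cite[Theorem 1.3]{LB} when $k=d$ and the branch group is finitely generated, contracting, and branches over a congruence subgroup. The proof given there is separate from that of Theorem \ref{thm-main}, and relies on Schlichting completions, a description of the closure by patterns, and Nekrashevych's theorem. We need none of these.

\subsection*{Organization}

Sections \ref{sec-def} and \ref{sec-hig} recall the definitions and the standard facts that we use. Theorems \ref{thm-main}, \ref{thm-bounded} and \ref{thm-branch} are proved in Section \ref{sec-pres}. Theorem \ref{thm-dehn} is proved in Section \ref{sec-dehn}, which is independent of Section \ref{sec-pres}.

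\section{Tree almost automorphisms} \label{sec-def}

\subsection{The tree and its boundary}

Let $A$ and $B$ be alphabets with $k$ and $d$ letters. The $n$th level of $\tree$ is $L_n=AB^{n-1}$ for $n\geq 1$, and the boundary is $\Omega=AB^{\omega}$. By a \emph{vertex} of $\tree$ we always mean one other than the root. A vertex $x$ is determined by its \emph{cone} $xB^\omega$. Two vertices are \emph{disjoint} if their cones are, and a \emph{partition} is a finite set of vertices whose cones partition $\Omega$.

The group $\autd$ acts on finite and infinite words over $B$. The \emph{section} $h_y$ of $h\in\autd$ at a finite word $y$ is defined by $h(y\xi)=h(y)h_y(\xi)$. Sections of automorphisms of $\tree$ are defined in the same way. A subgroup $H\leq\autd$ is \emph{self-similar} if it contains all sections of its elements. The group $W(D)$ consists of the automorphisms all of whose sections permute $B$ by an element of $D$. It is closed and self-similar.

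\subsection{The groups $\Haaut$}

Let $H$ be self-similar.

\begin{defi}
A homeomorphism $g$ of $\Omega$ belongs to $G=\Haaut$ if there is a partition $P$ such that, for each $x\in P$, there are a vertex $x'$ and $h^x\in H$ with
\[ g(x\xi)=x'h^x(\xi)\qquad\text{for all }\xi\in B^\omega. \]
We then say that $P$ is \emph{adapted} to $g$. For $H=W(D)$ the group $G$ is denoted by $\Daaut$, and for $H=1$ by $V=V_{d,k}$.
\end{defi}

By self-similarity, refinements of adapted partitions are adapted, so $G$ is indeed a group. It contains $V$.

For $v\in V$, we write $v\colon x\to y$ if $v(x\xi)=y\xi$ for all $\xi$, and we then call $v$ \emph{rigid} at $x$. Each $v\in V$ is rigid at all but finitely many vertices. We regard $\Sym(L_n)$ as a subgroup of $V$, acting by $x\xi\mapsto\pi(x)\xi$. Thus $\Sym(L_n)\leq\Sym(L_{n+1})$.

For $h\in\autd$ and a vertex $x$, let $\iota_x(h)$ send $x\xi$ to $xh(\xi)$ and fix everything outside the cone of $x$. Let $\bar h\in\autd$ be given by $\bar h(b\xi)=h(b)\xi$ for $b\in B$. Note that $\iota_x(\bar h)\in\Sym(L_{n+1})$ if $x\in L_n$. Evaluating both sides, we find
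\begin{align}
v\,\iota_x(h)\,v^{-1}&=\iota_y(h) \qquad\text{if } v\colon x\to y, \label{eq-conj}\\
\iota_x(h)&=\iota_x(\bar h)\prod_{b\in B}\iota_{xb}(h_b). \label{eq-split}
\end{align}
Moreover, if $P$ is adapted to $g\in G$ and $v\in V$ is defined by $v\colon x\to x'$ for all $x\in P$, then
\begin{equation} \label{eq-decomp}
g=v\prod_{x\in P}\iota_x(h^x).
\end{equation}

\subsection{Topology on $\Haaut$} \label{subsec-top}

A self-similar group is \emph{regular branch} if it has a finite index subgroup $N$ which contains $N^d=N\times\cdots\times N$, acting on the $d$ subtrees below the first level. For instance $W(D)$ is regular branch, with $N=W(D)$. We recall the usual topology of \cite{LB}; see \cite{GR} for a general framework.

\begin{prop} \label{prop-top}
Let $H$ be the closure of a regular branch group. Then $H$ is self-similar, and $G$ has a unique group topology in which the profinite group $U=\prod_{a\in A}\iota_a(H)$ is open.
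\end{prop}

\begin{proof}
Sections depend continuously on the automorphism, so $H$ is self-similar. The closure $\overline N$ has finite index in $H$ and is therefore open. Hence it contains the pointwise stabilizer $M$ in $H$ of some level $s$. We have $M^d\leq\overline N\leq H$, and $M^d$ fixes level $s+1$, so $M^d\leq M$.

For a partition $P$, put $M_P=\prod_{x\in P}\iota_x(M)$. These are subgroups of $U$ which decrease under refinement, and $M_{L_n}$ is the pointwise stabilizer of level $n+s$ in $U$. So they are open and form a basis of identity neighbourhoods in $U$. If $P$ is adapted to $g$ and has image $P'$, then $gM_Pg^{-1}=M_{P'}$ because $M$ is normal in $H$. As $P'$ can be taken arbitrarily fine, the filter generated by the subgroups $M_P$ is invariant under conjugation by $G$. It thus defines a group topology on $G$.
\end{proof}

When $k=d$, the groups $H$ and $U$ share the open subgroup $M^d$, so $H$ itself is a compact open subgroup of $G$.

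\section{Higman--Thompson groups} \label{sec-hig}

As in \cite{LB}, we take the following classical result for granted.

\begin{thm}[Higman \cite{Hig}; see also \cite{Bro}] \label{thm-hig}
For all $d\geq 2$ and $k\geq 1$, the group $V_{d,k}$ is finitely presented.
\end{thm}

Replacing a vertex of level one by its $d$ children identifies $\Omega$ with the boundary of $\mathcal{T}_{d,k+d-1}$. This changes neither $G$, nor $V$, nor the topology, since each is defined by arbitrarily fine partitions. \emph{From now on we therefore assume that $k\geq 3$}, and we fix a vertex $o\in A$.

\begin{lem} \label{lem-trans}
\begin{enumerate}
\item[(a)] Given disjoint vertices $x_1,x_2$ and disjoint vertices $y_1,y_2$, there is $v\in V$ with $v\colon x_1\to y_1$ and $v\colon x_2\to y_2$. In particular, for any vertices $x,y$ there is $v\in V$ with $v\colon x\to y$.
\item[(b)] The subgroup $V_o=\{v\in V \mid v\colon o\to o\}$ is finitely generated.
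\end{enumerate}
\end{lem}

\begin{proof}
(a) The complement of two disjoint cones is non-empty, since $k\geq 3$. It is a union of cones of one level, whose number is congruent to $k-2$ modulo $d-1$. Subdividing a cone adds $d-1$ to the number of cones. So the two complements can be cut into equally many cones, and any matching of these cones defines $v$.

(b) Restriction to the other $k-1$ cones of level one identifies $V_o$ with $V_{d,k-1}$.
\end{proof}

\section{Presentation of $\Haaut$} \label{sec-pres}

Let $H$ be any self-similar group. Choose a vertex $o'\in A\setminus\{o\}$, and elements $t\colon o\to o'$ and $t_b\colon o\to ob$ of $V$, for $b\in B$. Choose also a finite generating set $\Sigma_o$ of $V_o$ and an ordering of $B$. Let $\widetilde G$ be the quotient of the free product $V*H$ by the following relations, where $h,h'\in H$.

\begin{enumerate}
\item[$(R_1)$] $h$ commutes with every element of $\Sigma_o$.
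\item[$(R_2)$] $h$ commutes with $th't^{-1}$.
\item[$(R_3)$] $h=\iota_o(\bar h)\prod_{b\in B}t_bh_bt_b^{-1}$.
\end{enumerate}

In $(R_3)$ the factor $\iota_o(\bar h)$ is read in $V$, and the sections $h_b$ in $H$.

The inclusion of $V$ and the map $\iota_o$ induce a homomorphism $\varphi\colon\widetilde G\to G$. Indeed, $(R_1)$ and $(R_2)$ hold in $G$ because the elements involved have disjoint supports, and $(R_3)$ holds by \eqref{eq-conj} and \eqref{eq-split}. Since $\varphi$ restricts to the inclusion on $V$, we may regard $V$ as a subgroup of $\widetilde G$.

\begin{thm} \label{thm-iso}
The map $\varphi\colon\widetilde G\to G$ is an isomorphism.
\end{thm}

\begin{proof}
For a vertex $x$ and $h\in H$, put $h[x]=vhv^{-1}\in\widetilde G$, where $v\colon o\to x$. Two choices of $v$ differ by an element of $V_o$, so $h[x]$ is well defined by $(R_1)$. The map $h\mapsto h[x]$ is a homomorphism, and $\varphi(h[x])=\iota_x(h)$. Hence $\varphi$ is onto by \eqref{eq-decomp}. We have
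\begin{align}
v\,h[x]\,v^{-1}&=h[y] &&\text{if } v\colon x\to y, \label{eq-a}\\
h[x]\,h'[y]&=h'[y]\,h[x] &&\text{if $x$ and $y$ are disjoint}, \label{eq-b}\\
h[x]&=\iota_x(\bar h)\prod_{b\in B}h_b[xb] &&\text{for every } x. \label{eq-c}
\end{align}
The first identity follows from the definition. The second is $(R_2)$ when $(x,y)=(o,o')$, and the third is $(R_3)$ when $x=o$. Their general cases follow by conjugating with the elements provided by Lemma \ref{lem-trans}(a).

Let $K_n\leq\widetilde G$ be generated by $\Sym(L_n)$ and the elements $h[x]$ with $h\in H$ and $x\in L_n$. By \eqref{eq-a} and \eqref{eq-b}, every element of $K_n$ has the form
\begin{equation} \label{eq-form}
g=\pi\prod_{x\in L_n}h^x[x],\qquad \pi\in\Sym(L_n),\quad h^x\in H.
\end{equation}
Its image $\varphi(g)$ sends $x\xi$ to $\pi(x)h^x(\xi)$, and is trivial only if $\pi$ and all the $h^x$ are. So \emph{$\varphi$ is injective on $K_n$}. By \eqref{eq-c} we have $K_n\leq K_{n+1}$, so $K=\bigcup_nK_n$ is a subgroup.

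We claim that $\widetilde G=VK$. Given $g\in K$ and $v\in V$, take $n$ so large that $g\in K_n$ and $v^{-1}$ is rigid at every $x\in L_n$, say $v^{-1}\colon x\to x'$. Writing $g$ as in \eqref{eq-form} and applying \eqref{eq-a}, we get
\[ gv=\pi v\prod_{x\in L_n}h^x[x']\in VK. \]
Thus $KV\subset VK$, so $VK$ is a subgroup. It contains $V$ and the image of $H$, which proves the claim.

Now suppose that $\varphi(vg)=1$, with $v\in V$ and $g\in K$. Take $n$ so large that $g\in K_n$ and $v$ is rigid at every vertex of $L_n$. Since $v=\varphi(g)^{-1}$ permutes the cones of level $n$, rigidity gives $v\in\Sym(L_n)$. Hence $vg$ lies in $K_n$, on which $\varphi$ is injective, and so $vg=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main}, \ref{thm-bounded} and \ref{thm-branch}]
The group $V*H$ is presented by a finite presentation $\langle\Sigma\mid R\rangle$ of $V$ together with the multiplication table of $H$. Only finitely many elements of $V$ occur in $(R_1)$--$(R_3)$, since $\bar h$ takes at most $d!$ values. So these relations have bounded length over $\Sigma\sqcup H$. By Theorem \ref{thm-iso}, the group $G$ is boundedly presented over $\Sigma\cup\iota_o(H)$, which is Theorem \ref{thm-bounded}.

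If $H$ is the closure of a regular branch group, then $G$ is t.d.l.c.\ and $\iota_o(H)$ is compact by Proposition \ref{prop-top}. This gives Theorem \ref{thm-branch}, and Theorem \ref{thm-main} is the case $H=W(D)$.
\end{proof}

\section{Dehn function of $\Daaut$} \label{sec-dehn}

In this section $H=W(D)$. Then $\iota_x(H)\leq U$ for every vertex $x$, so $G=VU$ by \eqref{eq-decomp}.

\subsection{Preliminaries}

For $v\in V$, let $\kappa(v)$ be the number of vertices at which $v$ is not rigid. If $vw$ is not rigid at $x$, then either $w$ is not rigid at $x$, or $w\colon x\to y$ and $v$ is not rigid at $y$. In the second case $y$ determines $x$. Hence
\begin{equation} \label{eq-subadd}
\kappa(vw)\leq\kappa(v)+\kappa(w).
\end{equation}

For each $x\in L_2$, choose $t_x\colon o\to x$ in $V$. If $u\in U$ induces the permutation $\pi\in\Sym(L_2)$, then by \eqref{eq-conj}
\begin{equation} \label{eq-rec}
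u=\pi\prod_{x\in L_2}t_x\,\iota_o(u_x)\,t_x^{-1}.
\end{equation}

Let $\Sigma_0$ be a finite symmetric generating set of $V$ containing $\Sym(L_2)$ and the elements $t_x$. The set $S=U\Sigma_0U$ is compact and symmetric, contains $U$ and $\Sigma_0$, and generates $G$. By compactness it is a finite union of left cosets of $U$, and each of these meets $V$. So there is a finite symmetric set $\Sigma$, with $\Sigma_0\subset\Sigma\subset V\cap S$, such that
\begin{equation} \label{eq-exch}
US=S=\Sigma U.
\end{equation}

Fix a finite presentation of $V$ on $\Sigma$, with Dehn function $\delta$. Let $m\geq 3kd+2$ bound the lengths of its relators. As relators for $G$ we take all relations of length at most $m$ over $S$; these include \eqref{eq-rec}. The \emph{cost} of converting one word into another is the number of relators applied. The identity of $U$ is written as the empty word.

\subsection{Proof of Theorem \ref{thm-dehn}}

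\begin{lem} \label{lem-rewrite}
Each letter $u\in U\cap V$ can be converted, at cost at most $\kappa(u)$, into a word over $\Sigma$ of length at most $m\kappa(u)$.
\end{lem}

\begin{proof}
We use induction on $\kappa(u)$, and may assume that $u\neq 1$. An element of $U$ is rigid at a vertex exactly when its section there is trivial. So the letters $\iota_o(u_x)$ in \eqref{eq-rec} lie in $U\cap V$, and $\sum_x\kappa(\iota_o(u_x))$ counts the vertices of level at least $2$ at which $u$ has a non-trivial section. Since $u\neq 1$ fixes $L_1$, it also has a non-trivial section at level $1$. Therefore
\[ \sum_{x\in L_2}\kappa(\iota_o(u_x))\leq\kappa(u)-1. \]
Apply \eqref{eq-rec}, which costs one relator and creates at most $m$ letters of $\Sigma^{\pm 1}$, and then apply the induction hypothesis to each $\iota_o(u_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dehn}]
Let $s_1\cdots s_n$ be a word over $S^{\pm 1}$ which is trivial in $G$. Put $u_0=1$. By \eqref{eq-exch}, we can choose successively $\sigma_i\in\Sigma$ and $u_i\in U$ with
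\[ u_{i-1}s_i=\sigma_iu_i\qquad(1\leq i\leq n). \]
These $n$ relators convert our word into $\sigma_1\cdots\sigma_nu_n$. In $G$ we have $u_n=\sigma_n^{-1}\cdots\sigma_1^{-1}$. So $u_n\in U\cap V$, and \eqref{eq-subadd} gives $\kappa(u_n)\leq Cn$, where $C=\max_{\sigma\in\Sigma}\kappa(\sigma)$.

By Lemma \ref{lem-rewrite}, at a further cost of at most $Cn$ we reach a word over $\Sigma$ of length at most $(1+mC)n$. This word is a relation of $V$. Hence our relators present $G$, and the original word has area at most
\[ (1+C)n+\delta\bigl((1+mC)n\bigr). \qedhere \]
\end{proof}

\begin{thebibliography}{BEW11}

\bibitem[BEW11]{BEW} Y.~Barnea, M.~Ershov and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5381--5417.

\bibitem[Bro87]{Bro} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

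\bibitem[CDM11]{CDM} P.-E.~Caprace and T.~De~Medts, \emph{Simple locally compact groups acting on trees and their germs of automorphisms}, Transform. Groups \textbf{16} (2011), 375--411.

\bibitem[CH16]{CH} Y.~Cornulier and P.~de~la~Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, 2016.

\bibitem[GR25]{GR} A.~Garrido and C.~D.~Reid, \emph{Locally compact piecewise full groups of homeomorphisms}, arXiv:2501.00908.

\bibitem[GLU21]{GLU} A.~Genevois, A.~Lonjou and C.~Urech, \emph{Cremona groups over finite fields, Neretin groups, and non-positively curved cube complexes}, arXiv:2110.14605.

\bibitem[Hig74]{Hig} G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem[LB17]{LB} A.~Le~Boudec, \emph{Compact presentability of tree almost automorphism groups}, Ann. Inst. Fourier \textbf{67} (2017), 329--365.

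\bibitem[Lor26]{Lor} A.~Lorrain, \emph{The Dehn function of Thompson's group $V$ is at most sextic}, arXiv:2608.03813.

\bibitem[Nek13]{Nek} V.~Nekrashevych, \emph{Finitely presented groups associated with expanding maps}, arXiv:1312.5654.

\bibitem[Ner92]{Ner} Yu.~A.~Neretin, \emph{On combinatorial analogs of the group of diffeomorphisms of the circle}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 1072--1085.

\bibitem[ST15]{ST} R.~Sauer and W.~Thumann, \emph{Topological models of finite type for tree almost automorphism groups}, arXiv:1510.05554.

\bibitem[Sco84]{Sco} E.~A.~Scott, \emph{A construction which can be used to produce finitely presented infinite simple groups}, J. Algebra \textbf{90} (1984), 294--322.

\end{thebibliography}

\end{document}
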